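\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{times}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{\bf Anomaly Sum Rule with an Isovector Photon and $\eta-\eta'$ Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy of the $\eta-\eta'$ mixing angle extracted from the octet anomaly sum rule is limited
by an unknown continuum contribution of first order in the strange quark mass $m_s$. We show that
this contribution disappears, to all orders in $m_s$ at leading order in $1/N_c$, if one photon is
replaced by its isovector component. Together with two other Ward identities this gives three
equations for the mixing parameters, whose corrections start at order $m_s/N_c$. The isovector
amplitudes follow from measured radiative widths and a finite energy sum rule, which we test on the pion.
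For the octet angle we obtain $\theta_8=-22.2^\circ\pm0.9^\circ\pm1.1^\circ$, where the first error
comes from the inputs and the second is an estimate of the $m_s/N_c$ terms.
\end{abstract}

\section{Introduction}

Two-photon decays are among the oldest sources of information on $\eta-\eta'$ mixing.
The mixing is defined without reference to a model by the decay constants \cite{Leutwyler}
\be\label{def}
\langle 0|J^{(a)}_{\mu5}|P(q)\rangle=if^a_Pq_\mu\;,\qquad
\begin{pmatrix} f^8_\eta & f^0_\eta\\ f^8_{\eta'} & f^0_{\eta'}\end{pmatrix}=
\begin{pmatrix} f_8\cos\theta_8 & -f_0\sin\theta_0\\ f_8\sin\theta_8 & f_0\cos\theta_0\end{pmatrix}.
\ee
Here $J^{(8)}=(J^u+J^d-2J^s)/\sqrt6$, $J^{(0)}=(J^u+J^d+J^s)/\sqrt3$ and
$J^i_{\mu5}=\bar q_i\gamma_\mu\gamma_5q_i$. In this normalization $f_\pi=130.5$~MeV.
The angle probed by the octet anomaly is $\theta_8$.

Klopot, Oganesian and Teryaev \cite{KOT08} saturated the dispersive sum rule for this anomaly with
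$\eta$ and $\eta'$ and obtained $-15.3^\circ\pm1^\circ$. In \cite{KOT09} they removed a small angle
approximation, and the value became $-22.1^\circ\pm1.5^\circ$. Virtual photons were included in
\cite{KOT11}. For real photons the higher states were dropped, as they were expected to be suppressed by
the fourth power of the mass ratio. However, the octet decay constant of an excited state is
of first order in $m_s$, so only the second power is guaranteed.

In large-$N_c$ chiral perturbation theory (ChPT) \cite{KL} these states are represented by a constant $K_2$.
The analysis of transition form factors in this framework \cite{EGMS} gives
$\theta_8=-21.2^\circ\pm1.9^\circ$ and $\theta_0=-6.9^\circ\pm2.4^\circ$. The value
$K_2=-0.45\pm0.57$~GeV$^{-2}$ was deduced there from $\pi^0\to2\gamma$. In the octet sum rule
this uncertainty corresponds to about $\pm3^\circ$. At the next order more constants appear and
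have to be fitted, with the help of naturalness priors \cite{LYZ}.

The lattice calculation of the matrix elements (\ref{def}) \cite{RQCD} gives
$\theta_8=-25.8^\circ\pm2.3^\circ$, $\theta_0=-8.1^\circ\pm1.8^\circ$ and $f_8=162.6\pm4.0$~MeV.
The mass correction to $\pi^0\to2\gamma$ was recently computed on the lattice as well \cite{Lin}.
To use it for the $\eta$ one has to extrapolate in the quark mass by a factor of 27.

Many analyses determine instead an angle in the quark flavor basis \cite{FKS}. Recent values are
$39.3^\circ\pm2.0^\circ$ from the lattice \cite{ETMC} and $38.0^\circ\pm0.4^\circ$ from a global fit \cite{KM}.
Such an angle is related to $\theta_8$ only through the assumptions of a mixing scheme.

The aim of this paper is to remove the unknown continuum term from the sum rule. The idea is that
this term comes from the strange quark loop, to which the isovector part of the photon does not couple.
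To our knowledge this has not been used to determine the mixing.

In section 2 we find the flavor structure of the continuum, and in section 3 we derive three
sum rules from which its leading part cancels. The amplitudes entering them are determined in section 4.
Section 5 contains the numerical analysis.

\section{Continuum Contribution to the Anomaly Sum Rules}

Let us split the electromagnetic current into isovector and isoscalar parts,
\be
j^{(1)}_\alpha=\frac12(\bar u\gamma_\alpha u-\bar d\gamma_\alpha d)\;,\qquad
j^{(0)}_\alpha=\frac16(\bar u\gamma_\alpha u+\bar d\gamma_\alpha d-2\bar s\gamma_\alpha s)\;.
\ee
Both are conserved for any quark masses. Consider the transition of $J^i_{\mu5}$ into two photons
with momenta $p,p'$, where $p^2=p'^2=0$ and $q=p+p'$. The first photon couples to $j^{(I)}$ only, and the
second to the full current. Accordingly, the amplitude of the decay $P\to2\gamma$ splits as
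\be\label{width}
F_P=F^{(1)}_P+F^{(0)}_P\;,\qquad \Gamma_{P\to2\gamma}=\frac{\pi\alpha^2}{4}m_P^3F_P^2\;.
\ee
The products of the two charges of the $u,d,s$ quarks are
\be\label{w}
w^{(1)}=\Bigl(\frac13,\;\frac16,\;0\Bigr)\;,\qquad w^{(0)}=\Bigl(\frac19,\;-\frac1{18},\;\frac19\Bigr)\;.
\ee

For transverse polarizations the transition has a single structure,
$X(q^2)\,q_\mu\epsilon_{\alpha\beta\rho\sigma}p_\rho p'_\sigma$. Let $G(q^2)$ be the invariant amplitude
of the same transition for the operator
\be\label{div}
2m_i\,\bar q_ii\gamma_5q_i+2\omega\;,
\ee
where $\omega$ is the topological charge density. The anomalous Ward identity \cite{AB} reads
\be
q^2X(q^2)=G(q^2)-\kappa\,w_i^{(I)}\;,\qquad \kappa=\frac{N_c}{2\pi^2}\;.
\ee
There are no massless hadrons, so $X$ is regular at $q^2=0$ and $G(0)=\kappa w_i^{(I)}$.
A meson $P$ contributes to $G$ the pole $f^i_Pm_P^2F^{(I)}_P/(m_P^2-q^2)$. We neglect the widths of
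$\eta$ and $\eta'$.

Now apply the Cauchy theorem to $G(s)/s$ in a disc $|s|<s_c$. Its radius is chosen in the gap between
$m^2_{\eta'}$ and the squared mass of the first excited pseudoscalar. We get
\be\label{asr}
\sum_{P}f^i_PF^{(I)}_P+R_i^{(I)}=\kappa\,w_i^{(I)}\;,
\ee
\be\label{R}
R_i^{(I)}=\frac1{2\pi i}\oint\limits_{|s|=s_c}\frac{ds}{s}\,G(s)
+\frac1\pi\int\limits^{s_c}\frac{ds}{s}\,{\rm Im}\,G_{\rm cut}(s)\;.
\ee
Here and below $P$ runs over $\pi^0,\eta,\eta'$. The octet combination of (\ref{asr}), summed over $I$, is the
anomaly sum rule \cite{DZ} used in \cite{KOT08}, and $R$ is its continuum contribution.

The form (\ref{R}) is suited to the $1/N_c$ expansion \cite{largeN}. The separate pole terms cannot be expanded uniformly,
because the mixing depends on the ratio of $m_s$ and $1/N_c$. The circle, in contrast, stays at a finite distance from all
poles when these parameters go to zero. On it each additional quark loop costs a factor $1/N_c$, and
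the correlators have a finite chiral limit. By parity the cuts inside the disc start with three mesons, so they
are of relative order $1/N_c^2$.

Consider the two terms of (\ref{div}) in turn. The first carries an explicit factor $m_i$. At leading
order in $1/N_c$ all three vertices lie on one quark loop of flavor $i$. Its contribution to $R$ is therefore
$\kappa w_i^{(I)}\Delta(m_i)$, with one function $\Delta(m)=O(m)$ for all $i$ and $I$. We do not expand this
function. All other diagrams give $\kappa\,O(m_i/N_c)$.

The second term does not depend on $i$ and is of relative order $1/N_c$. The operator $\omega$ is a flavor singlet and both
vector currents belong to the octet. So for equal quark masses its contribution is exactly proportional to the
trace $\sum_jw^{(I)}_j$. We write it as $-\kappa\lambda\sum_jw_j^{(I)}$. SU(3) breaking changes it by $\kappa\,O(m_s/N_c)$.

Thus, up to logarithms in the correction term,
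\be\label{structure}
\sum_Pf^i_PF^{(I)}_P=\kappa\Bigl[w^{(I)}_i\bigl(1-\Delta(m_i)\bigr)+\lambda\sum_jw^{(I)}_j+O(m_s/N_c)\Bigr]\;.
\ee
For $u$ and $d$ quarks $|\Delta|$ is below one per cent \cite{Lin}, and we count it among the corrections.
Let us denote $\Delta=\Delta(m_s)$ and $A=1/(2\sqrt6\,\pi^2)=0.020682$. Substituting (\ref{w}) and omitting the
corrections, we find
\begin{align}
\sum_Pf^8_PF^{(1)}_P&=\frac32A\;, &
\sum_Pf^8_PF^{(0)}_P&=A\Bigl(-\frac12+\frac23\Delta\Bigr)\;,\label{oct}\\
\sum_Pf^0_PF^{(1)}_P&=\frac{3A}{\sqrt2}(1+3\lambda)\;, &
\sum_Pf^0_PF^{(0)}_P&=\frac{A}{\sqrt2}\Bigl(1+3\lambda-\frac23\Delta\Bigr)\;.\label{sing}
\end{align}

For two physical photons these add up to $A(1+2\Delta/3)$ and $2\sqrt2A(1+3\lambda-\Delta/6)$. At first order
in $m_s$ this reproduces the known ChPT expressions \cite{KL,EGMS}, with $3\lambda=\Lambda_3$ and
$\Delta=-K_2(2m_K^2-m_\pi^2)$. Each of the two usual sum rules thus brings an unknown of its own.
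The four relations (\ref{oct}), (\ref{sing}) contain the same two unknowns, which can now be eliminated.

\section{Sum Rules Free of the Leading Continuum}

The first relation in (\ref{oct}) contains neither $\Delta$ nor $\lambda$:
\be\label{SR1}
\sum_Pf^8_PF^{(1)}_P=A\Bigl(\frac32-r_1\Bigr)\;.
\ee
This is our main sum rule. The gluon term cancels in the octet current, and the strange quark loop
drops out because $w_s^{(1)}=0$.

Next, $\lambda$ cancels from (\ref{sing}) in the combination $F^{(1)}-3F^{(0)}$, which leaves $\sqrt2A\Delta$.
The combination $F^{(1)}+3F^{(0)}$ in (\ref{oct}) gives $2A\Delta$. Hence
\be\label{SR2}
\sum_Pf^8_P\bigl(F^{(1)}_P+3F^{(0)}_P\bigr)-\sqrt2\sum_Pf^0_P\bigl(F^{(1)}_P-3F^{(0)}_P\bigr)=A\,r_2\;.
\ee
According to (\ref{structure}), the remainders $r_1$ and $r_2$ are of order $m_s/N_c$ or $m_{u,d}$.
The scale dependence of $f^0_P$ is a $1/N_c$ effect and multiplies a sum of order $m_s$, so it
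is part of $r_2$.

The same method gives an equation for $f_8$, which was an external input in \cite{KOT08}.
Consider the two-point function $\Pi(q^2)$ of $\partial_\mu J^{(8)}_{\mu5}$. Isospin breaking enters it only at second order, so we put
$m_u=m_d=\hat m$. Sorting the Wick contractions, we have
\be\label{Pi}
\Pi(q^2)=\frac13\Pi_c(\hat m,q^2)+\frac23\Pi_c(m_s,q^2)+D(q^2)\;.
\ee
Here $\Pi_c(m,q^2)$ is the connected correlator of $2m\bar qi\gamma_5q$. For $m=\hat m$ it has the pion
pole $f_\pi^2m_\pi^4/(m_\pi^2-q^2)$. For $m=m_s$ it has the analogous pole of the connected $\bar ss$ state,
whose parameters are known from the lattice \cite{HPQCD}:
$$
m_{ss}=688.5\pm2.2\;{\rm MeV}\;,\qquad f_{ss}=181.14\pm0.55\;{\rm MeV}\;.
$$

The disconnected part $D$ is proportional to the correlator of $t_{\hat m}(x)-t_{m_s}(x)$, where
$t_m(x)=m\,{\rm tr}\,\gamma_5S_m(x,x)$ and $S_m$ is the Euclidean quark propagator in a given gluon field.
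Since $\gamma_5$ anticommutes with the massless Dirac operator, only zero modes contribute to $\int d^4x\,t_m(x)$.
This integral equals the index of the operator and does not depend on $m$. So the integral of
$t_{\hat m}-t_{m_s}$ vanishes in every gluon field, and $D(0)=0$.

Let us apply the Cauchy theorem to $D(s)/s$ in the same disc. By (\ref{Pi}), $D$ has the $\eta$ and $\eta'$
poles of $\Pi$ and, with the opposite sign, the two poles of $\Pi_c$. On the circle $D$ is of order
$m_s^2N_c^0$, since it has two explicit mass factors and at least two quark loops. The pole terms are of
order $m_sN_c$. Therefore
\be\label{SR3}
f_8^2\bigl(m_\eta^2\cos^2\theta_8+m_{\eta'}^2\sin^2\theta_8\bigr)=B\,(1-r_3)\;,\qquad r_3=O(m_s/N_c)\;,
\ee
$$
B=\frac13\bigl(f_\pi^2m_\pi^2+2f_{ss}^2m_{ss}^2\bigr)=0.01047\pm0.00013\;{\rm GeV}^4\;.
$$
The errors of $m_{ss}$ and $f_{ss}$ were added linearly.

A relation of the form (\ref{SR3}) is contained in the mass matrix of \cite{FKS}, and Shore \cite{Shore} combined
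relations of the Gell-Mann--Oakes--Renner type with the two-photon widths. What we need from the derivation above is
that (\ref{SR3}) requires no mixing scheme and has the same accuracy as (\ref{SR1}) and (\ref{SR2}).

\section{Isoscalar Part of the $\eta,\eta'\to2\gamma$ Amplitudes}

To use the sum rules we need $F^{(1)}_P=F_P-F^{(0)}_P$. The isoscalar part is the smaller one, and it
is dominated by two narrow resonances. It equals $S_P(0)$, where $S_P(t)$ is the form factor of
$\langle\gamma|j^{(0)}|P\rangle$ at momentum transfer $t$. The $\omega$ and $\phi$ mesons contribute to it the poles
$h_{PV}m_V^2/(m_V^2-t)$ with $h_{PV}=g_{PV}/\gamma_V$. The couplings are fixed by
\be
\Gamma_{V\to e^+e^-}=\frac{4\pi\alpha^2m_V}{3\gamma_V^2}\;,\qquad
\Gamma_{V\to P\gamma}=\frac{\alpha}{3}g_{PV}^2k^3\;,\qquad
\Gamma_{P\to V\gamma}=\alpha g_{PV}^2k^3\;,
\ee
where $k$ is the photon energy. This description of the isoscalar part is standard in dispersive studies of the
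transition form factors \cite{Hanhart}, and we take the same signs, which follow from the quark content.
For $\pi^0$ the relative sign is known from the $\omega-\phi$ interference in $e^+e^-\to\pi^0\gamma$.

We use the data \cite{PDG,PrimEx}: $m_\eta=547.86$~MeV, $m_{\eta'}=957.78$~MeV, $m_\omega=782.66$~MeV,
$m_\phi=1019.46$~MeV, $\Gamma_{\omega\to e^+e^-}=0.64(2)$~keV, $\Gamma_{\phi\to e^+e^-}=1.27(2)$~keV,
and the radiative widths of table 1.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|cc|cc}
\hline
$P$ & $\Gamma_{P\to2\gamma}$ & $F_P$ & $\Gamma_{\omega P\gamma}$ & $h_{P\omega}$ & $\Gamma_{\phi P\gamma}$ & $h_{P\phi}$\\
\hline
$\pi^0$ & 0.00780(12) & 0.2754(21) & 723(25) & 0.141(3) & 5.6(2) & $-0.0101(2)$\\
$\eta$ & 0.515(18) & 0.2736(48) & 3.9(4) & 0.0272(15) & 55.3(1.1) & $-0.0516(7)$\\
$\eta'$ & 4.34(14) & 0.3437(55) & 4.74(20) & 0.0243(6) & 0.264(9) & $0.0532(10)$\\
\hline
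\end{tabular}
\caption{Radiative widths in keV and the corresponding amplitudes in GeV$^{-1}$.}
\end{table}

The two poles alone are not accurate enough for our purpose. To include the higher vector states, we use the
asymptotics at large $|t|$ \cite{BL}:
\be\label{BL}
S_P(t)\simeq-\frac{c\,C_P}{t}\;,\qquad C_P=6\sum_iw_i^{(0)}f^i_P\;.
\ee
This gives $C_\pi=f_\pi/\sqrt2$, and $C_P=f^0_P/\sqrt3-f^8_P/\sqrt6$ for $P=\eta,\eta'$.
The factor $c$ accounts for radiative corrections and for the shape of the distribution amplitude.

Let us integrate $S_P(t)(1-t/s_0)/t$ over the circle $|t|=s_0$. Weights of this kind were used for the
pseudoscalar continuum in \cite{Nasrallah}. The Cauchy theorem gives
\be\label{FESR}
S_P(0)=\frac1\pi\int\limits^{s_0}\frac{dt}{t}\Bigl(1-\frac t{s_0}\Bigr){\rm Im}\,S_P(t)
+\frac1{2\pi i}\oint\limits_{|t|=s_0}\frac{dt}{t}\Bigl(1-\frac t{s_0}\Bigr)S_P(t)\;.
\ee
We choose $s_0=2.8$~GeV$^2$, so that the weight vanishes at $\phi(1680)$ and $\omega(1650)$.
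The same zero suppresses the part of the circle near the cut, where (\ref{BL}) fails. Keeping $\omega$ and $\phi$
in the first integral and using (\ref{BL}) in the second, we obtain
\be\label{F0}
F^{(0)}_P=H_P+\frac{c\,C_P}{s_0}\;,\qquad H_P=\sum_{V=\omega,\phi}h_{PV}\Bigl(1-\frac{m_V^2}{s_0}\Bigr)\;.
\ee
Pure power corrections $1/t^n$ with $n\ge2$, including those due to the meson mass, integrate to zero on the circle.
Numerically, $H_\eta=-0.0112$~GeV$^{-1}$ and $H_{\eta'}=0.0525$~GeV$^{-1}$.

The step from (\ref{FESR}) to (\ref{F0}) is the usual approximation of quark-hadron duality, and it can be tested.
Perturbation theory gives $c\simeq1-5\alpha_s/3\pi+a_2$ \cite{Braaten}. With $\alpha_s\simeq0.33$ and the
Gegenbauer moment $a_2\simeq0.1$ \cite{DA} this is $c\simeq0.93$. On the other hand, for the pion
$F^{(0)}_\pi=F_\pi/2$ by isospin symmetry, so that (\ref{F0}) measures $c$. Table 1 gives
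\be
c=1.03\pm0.08\quad(s_0=2.8\;{\rm GeV}^2)\;,\qquad c=0.97\pm0.05\quad(s_0=2.0\;{\rm GeV}^2)\;.
\ee
These values agree with the perturbative one and depend little on $s_0$.

For $\eta$ and $\eta'$ we take the wider range $c=1.00\pm0.15$ and vary $s_0$ by $\pm0.4$~GeV$^2$. We allow a further
change of $c$ by $\pm0.10$ for $\eta'$ alone, because of its gluon component. We also add a 5\% error to
$h_{\eta\omega}$ and $h_{\eta'\omega}$ for $\rho-\omega$ mixing.

\section{Two Angle $\eta-\eta'$ Mixing: Numerical Analysis}

The pion enters (\ref{SR1}) and (\ref{SR2}) at first order in isospin breaking, and we keep it.
Writing $f^a_\pi=\epsilon_af_\pi$ and using $f_\pi F_\pi=\sqrt3A$, we have
$f^a_\pi F^{(I)}_\pi=\sqrt3\,\epsilon_aA/2$ for both values of $I$. The admixtures of $\eta$ and $\eta'$ in $\pi^0$ are about
0.017 and 0.004 \cite{Kroll}. Rotating them to the octet-singlet basis and enlarging the errors, we take
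$\epsilon_8=0.015(5)$ and $\epsilon_0=0.008(4)$.

With (\ref{def}) and (\ref{F0}), the sum rule (\ref{SR1}) becomes
\begin{multline}\label{master}
f_8\bigl[(F_\eta-H_\eta)\cos\theta_8+(F_{\eta'}-H_{\eta'})\sin\theta_8\bigr]\\
+\frac{c}{s_0}\Bigl[\frac{f_8^2}{\sqrt6}+\frac{f_8f_0}{\sqrt3}\sin(\theta_0-\theta_8)\Bigr]
=A\Bigl(\frac32-\frac{\sqrt3}{2}\epsilon_8-r_1\Bigr)\;.
\end{multline}
Equations (\ref{master}), (\ref{SR2}) and (\ref{SR3}) determine $\theta_8$, $\theta_0$ and $f_8$. For the
singlet constant we use $f_0(2\,{\rm GeV})=141.6\pm4.2$~MeV \cite{RQCD}. Its error changes $\theta_8$ by only $0.01^\circ$.

At $r_i=0$ the physical root is $\theta_8=-22.18^\circ$, $\theta_0=-3.36^\circ$, $f_8=164.3$~MeV.
It is easy to verify by substitution. At this point, in GeV$^{-1}$,
$$
F^{(0)}_\eta=-0.0317\;,\quad F^{(0)}_{\eta'}=0.0906\;,\quad F^{(1)}_\eta=0.3053\;,\quad F^{(1)}_{\eta'}=0.2530\;.
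$$
In units of $A$, the $\eta$, $\eta'$ and $\pi^0$ terms of (\ref{SR1}) are $2.246-0.759+0.013=1.500$.
The two terms of (\ref{SR2}) are $1.547-1.574+0.052$ and $0.227-0.183-0.020$, which agree within rounding.
The left-hand side of (\ref{SR3}) is $(6.945+3.528)\cdot10^{-3}$~GeV$^4$.

Linearizing the three equations around this root, we obtain the errors of table 2 and the dependence on the remainders:
\begin{align}
\delta\theta_8&=-16.5^\circ\,r_1-1.0^\circ\,r_2+13.9^\circ\,r_3\;,\nonumber\\
\delta\theta_0&=17.0^\circ\,r_1+17.7^\circ\,r_2-15.2^\circ\,r_3\;,\label{lin}\\
\delta f_8&=-(26\,r_1+2\,r_2+60\,r_3)\;{\rm MeV}\;.\nonumber
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
Input & $\theta_8$, deg & $\theta_0$, deg & $f_8$, MeV\\
\hline
$\Gamma_{\eta\to2\gamma}$ & 0.55 & 0.0 & 0.9\\
$\Gamma_{\eta'\to2\gamma}$ & 0.20 & 1.0 & 0.3\\
$h_{PV}$ & 0.24 & 1.0 & 0.4\\
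$c$, both mesons & 0.51 & 1.7 & 0.8\\
$c$, $\eta'$ only & 0.06 & 2.0 & 0.1\\
$s_0$ & 0.18 & 0.6 & 0.3\\
$B$ & 0.17 & 0.2 & 0.7\\
$\epsilon_8$, $\epsilon_0$, $f_0$ & 0.05 & 0.5 & 0.1\\
\hline
Total & 0.85 & 3.1 & 1.5\\
\hline
\end{tabular}
\caption{Errors due to the inputs, which are treated as uncorrelated.}
\end{table}

It remains to assign a size to the $r_i$. Section 3 fixes only their order, so what follows is an estimate and not a bound.
In massless perturbation theory a quark loop with a single pseudoscalar vertex vanishes. One therefore expects
the disconnected correlators to fall quickly, and the next moments of their spectral densities to be close to zero.
We can check how well the poles alone satisfy this.

If the terms of (\ref{SR1}) are weighted with $m_P^2$, then $\eta$ and $\eta'$ give $(0.674-0.696)A$~GeV$^2$.
The total should be a light quark term of about $\frac32m_\pi^2A=0.027A$~GeV$^2$. In (\ref{SR3}) the same weighting
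gives $0.508B$~GeV$^2$ on the left and $0.470B$~GeV$^2$ on the right. Neither condition was imposed, and both hold to
better than 10\% of the separate terms. Ascribing the differences to states at $s\simeq2$~GeV$^2$, we find
$r_1\simeq0.025$ and $r_3\simeq-0.02$.

We assign an error about twice as large, $\pm0.05$, to $r_1$ and $r_3$. For $r_2$, where we have no such check, we take $\pm0.15$.
The result is
\be\label{result}
\theta_8=-22.2^\circ\pm0.9^\circ\pm1.1^\circ\;,
\ee
\be
f_8=164.3\pm1.5\pm3.3\;{\rm MeV}\;,\qquad\theta_0=-3.4^\circ\pm3.1^\circ\pm2.9^\circ\;.
\ee
The first error is that of table 2 and the second comes from the $r_i$. It can be rescaled with (\ref{lin}).
For instance, the purely dimensional estimate $m_{ss}^2/(N_c\cdot2\,{\rm GeV}^2)\simeq0.08$ for $r_1$ and $r_3$ would make it
$1.7^\circ$ in (\ref{result}).

The value of $f_8$ gives an independent test of the remainders. It is a prediction here, and it agrees with the
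lattice value $162.6\pm4.0$~MeV \cite{RQCD}.

We can now go back to the usual octet sum rule. Our solution gives $\sum_Pf^8_PF_P=1.008A$, of which $0.026A$
comes from the pion. The states above $\eta'$ thus contribute
\be
R^{(8)}/A=-0.01\pm0.04\pm0.06\;.
\ee
This explains why their omission in \cite{KOT09} led to nearly the same central value as (\ref{result}).
At $r_i=0$ we have $\Delta=0.01\pm0.06$. For comparison, the constant $K_2$ of \cite{EGMS} corresponds to
$\Delta=0.21\pm0.27$. The connected lattice correction to $\pi^0\to2\gamma$ in the continuum limit, $0.25(46)\%$ \cite{Lin}, gives
$\Delta=-0.07\pm0.13$ if it is scaled linearly to the strange quark mass.

\section{Conclusions}

We have shown that separating the isospin components of one photon gives two anomaly sum rules,
(\ref{SR1}) and (\ref{SR2}), from which the leading contributions of excited states and of the gluon anomaly cancel.
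At leading order in $1/N_c$ the cancellation holds to all orders in $m_s$. The unknown correction to the
octet sum rule is thereby reduced from order $m_s$ to order $m_s/N_c$.

Together with (\ref{SR3}) these sum rules give $\theta_8=-22.2^\circ\pm1.4^\circ$. If the $m_s/N_c$ terms are
neglected, as they are in the two-photon relations of \cite{KOT09,EGMS}, the error is $0.9^\circ$. This is less than half of the
$1.9^\circ$ of \cite{EGMS}. With our estimate of these terms it is still smaller than that error and than the lattice
error $2.3^\circ$ \cite{RQCD}. The central value agrees with \cite{KOT09,EGMS} and lies $1.3$ standard deviations from the lattice one.
The value $-15.3^\circ$ of \cite{KOT08} is excluded for $\theta_8$.

The numerical result rests on two estimates, the duality approximation (\ref{F0}) and the size of the $r_i$.
Both were checked against data, but neither is a rigorous bound. For the singlet angle the method is less
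accurate than \cite{EGMS,RQCD}. The input error of $\theta_8$ can be reduced by a new measurement of
$\Gamma_{\eta\to2\gamma}$ and by better data on $e^+e^-\to\eta\gamma$ in the region of $\phi(1680)$.

\end{document}
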